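\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\pull}{pull}
\DeclareMathOperator{\out}{out}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\parit}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\title{Path isometries and Finsler polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
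\maketitle

\begin{abstract}
We prove that a map preserving the lengths of all paths is an intrinsic isometry whenever its domain is a proper length space of finite Hausdorff dimension. The dimension assumption is sharp.
We also show that every compact manifold of dimension at least three carries a length metric, bi-Lipschitz close to a Riemannian one, which is not an inverse limit of Finsler polyhedra of bounded dimension.
This answers two questions of Petrunin; the second goes back to Burago.
\end{abstract}

\section{Introduction}

A continuous map is a \emph{path isometry} if it preserves the length of every path, rectifiable or not.
By a theorem of Gromov \cite[2.4.11]{gromov}, every Riemannian $d$-manifold has a path isometry to the Euclidean space $\EE^d$.
Petrunin \cite{petrunin} described all compact spaces that can be mapped to $\EE^d$ in this way, but he had to use the stronger notion of \emph{intrinsic isometry} (see Section~\ref{sec:prelim}).
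He constructed a path isometry of a compact length space that is not intrinsic, and asked whether the two notions agree for maps from a closed Euclidean ball to a Euclidean space \cite[4.2 and 5.4]{petrunin}.

They agree in much greater generality.
Throughout, a \emph{continuum} is a compact connected set with more than one point.

\begin{mainthm}\label{main}
Let $X$ be a proper length space of finite Hausdorff dimension.
Then every path isometry from $X$ to a metric space is an intrinsic isometry.

More generally, this holds for every proper length space $X$ such that
\[\text{some set of finite Hausdorff dimension meets every continuum in $X$.}\tag{F}\]
\end{mainthm}

Condition (F) says that the topological Hausdorff dimension of Balka, Buczolich and Elekes \cite[Section 3]{BBE} is finite.
It holds for every proper length metric on a surface, whatever its Hausdorff dimension; see Section~\ref{sec:proofs}.

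The theorem was known for maps of the Euclidean disk, by an idea of Banakh (see \cite{banakh} and \cite[Section 5]{petrunin}), and for topological embeddings, by a result of Le Donne \cite[Proposition 4.5]{ledonne}.

It follows that Petrunin's description applies to the classical notion as well.
For a recent discussion of this existence problem, see \cite{oleinik}.

\begin{cor}\label{cor}
A compact length space $X$ satisfying {\rm(F)} has a path isometry to $\EE^d$ if and only if it is an inverse limit of Euclidean $d$-polyhedra.
In this case the covering dimension of $X$ is at most $d$.
\end{cor}

For instance, a compact sub-Riemannian $n$-manifold has no path isometry to $\EE^{n-1}$.
Differentiation along rectifiable curves cannot show this, because the projection of the Heisenberg group to $\EE^2$ preserves their lengths.

\parbf{Two non-examples.}
Denote by $\out_K\gamma$ the length of the part of a path $\gamma$ that lies outside a closed set $K$.
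Banakh showed that any two points of a plane continuum $K$ are joined by paths with arbitrarily small $\out_K\gamma$.
This approach cannot work in higher dimensions.

\begin{exa}\label{exa:3}
There is a continuum $\Lambda\subset[0,1]^3$ such that the first coordinate $t\colon\Lambda\to[0,1]$ is onto, has connected fibers, and satisfies
\[|t(\gamma(1))-t(\gamma(0))|\le 11\cdot\out_\Lambda\gamma\]
for every path $\gamma\colon[0,1]\to\EE^3$.
\end{exa}

We prove instead that, under (F), every continuum \emph{contains} a continuum with Banakh's property.
It is found by minimizing dimension.

An infinite iteration of Example~\ref{exa:3} shows that the main theorem is sharp: it fails for convex sets whose covering numbers grow only slightly faster than every polynomial.

\begin{exa}\label{exa:Q}
Let $a_i>0$ and $\sum a_i^2<\infty$.
The Hilbert cube $Q=\prod_i[0,a_i]\subset\ell^2$ has a path isometry to a compact length space that is not an intrinsic isometry.

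If $\omega(r)\to\infty$ as $r\to0$, then the $a_i$ can be chosen so that, for all small $r$, the cube $Q$ is covered by at most $r^{-\omega(r)}$ balls of radius $r$.
\end{exa}

\parbf{Finsler approximation.}
The paper \cite{petrunin} grew out of a question of Burago: do general length metrics on a manifold differ in an essential way from Finsler metrics?
Its precise form \cite[5.1]{petrunin} asks if a length space of covering dimension $d$ has to be an inverse limit of $d$-dimensional Minkowski polyhedra.
From dimension three on, the answer is no even for almost Riemannian metrics, and no other bound on the dimension of the polyhedra helps.

\begin{thm}\label{thm:finsler}
Let $M$ be a compact connected Riemannian manifold of dimension at least $3$, possibly with boundary, and let $\eps>0$.
There is a length metric $\rho$ on $M$ with
\[(1-\eps)|x-y|_M\le\rho(x,y)\le(1+\eps)|x-y|_M\]
and with the following property.
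For every $N$ there is $\eta>0$ such that, if a map $\varphi$ from $M$ to a Finsler polyhedron $P$ satisfies
\[\rho(x,y)-\eta\le|\varphi(x)-\varphi(y)|_P\le\rho(x,y)\quad\text{for all }x,y\in M,\tag{$*$}\]
then $\dim P\ge N$.

In particular, $(M,\rho)$ is not an inverse limit of Finsler polyhedra of bounded dimension.
\end{thm}

The exact upper bound in $(*)$ matters: approximation with additive errors on both sides is very flexible, see \cite{FO,NR}.
A related example on the disk is due to Burago, Ivanov and Shoenthal \cite[Theorem 1]{BIS}.
The proof of Theorem~\ref{thm:finsler} occupies Section~\ref{sec:finsler} and is independent of the main theorem.

\section{Preliminaries}\label{sec:prelim}

\parbf{Standard definitions.}
We write $|x-y|$ or $|x-y|_X$ for the distance in a metric space $X$.
\emph{Short} means $1$-Lipschitz.
A space is \emph{proper} if its closed balls are compact; a proper length space is complete and geodesic.
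A map is \emph{light} if none of its fibers contains a continuum.
Hausdorff measure is denoted by $\HH^k$; in particular, $\HH^0$ is the counting measure.

We use three classical facts.
\begin{itemize}
\item \emph{Boundary bumping} \cite[Chapter V]{nadler}. Every point of a continuum $A$ lies in continua $A'\subset A$ of arbitrarily small diameter.
\item \emph{Eilenberg's inequality} \cite[2.10.25]{federer}. If $k\ge1$, $\HH^k(E)=0$ and $u\colon E\to\RR$ is Lipschitz, then $\HH^{k-1}(u^{-1}(t))=0$ for almost all $t$.
\item \emph{McShane's extension.} A real Lipschitz function on a subset of a metric space extends to the whole space with the same constant.
\end{itemize}

\parbf{Polyhedra and inverse limits.}
A \emph{Finsler polyhedron} is a finite connected simplicial complex with a continuous field of norms on each closed simplex, the fields agreeing on common faces.
It is equipped with the induced length metric.
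Compact Finsler manifolds are examples.
So are Minkowski polyhedra, where the field is constant on each simplex, and Euclidean polyhedra, where it is constant and Euclidean.

Inverse limits are taken with short bonding maps, as in \cite{petrunin}.
If a compact space $X$ is the inverse limit of spaces $P_k$, then the projections $\varphi_k\colon X\to P_k$ are short, and $|\varphi_k(x)-\varphi_k(y)|$ increases to $|x-y|$.
By Dini's theorem the convergence is uniform.
So the last sentence of Theorem~\ref{thm:finsler} follows from the rest of it.

\parbf{Length outside a set.}
Let $K\subset X$ be closed and let $\gamma\colon[a,b]\to X$ be a path.
The set $\gamma^{-1}(X\setminus K)$ is a disjoint union of countably many intervals.
Their closures are the \emph{excursions} of $\gamma$, and $\out_K\gamma$ is the sum of the lengths of $\gamma$ on its excursions.
This quantity is additive under subdivision of $[a,b]$.

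\begin{lem}\label{lem:out}
Let $f\colon X\to Y$ be $L$-Lipschitz.

{\rm(a)} If $f$ is constant on $K$, then $\length(f\circ\gamma)\le L\cdot\out_K\gamma$.

{\rm(b)} If $Y=\RR$ and $f(K)$ is finite, then $|f(\gamma(b))-f(\gamma(a))|\le L\cdot\out_K\gamma$.
\end{lem}

\begin{proof}
(a) By additivity, it is enough to bound $|f(\gamma(b))-f(\gamma(a))|$.
This is clear if $\gamma$ misses $K$.
Otherwise, discard the part of $\gamma$ between its first and last visits to $K$.

(b) Apart from finitely many points, the interval $f(\gamma[a,b])$ is covered by the images of the excursions.
\end{proof}

\parbf{Intrinsic isometries.}
An \emph{$\eps$-chain} is a finite sequence $x_0,\dots,x_m$ with all $|x_{i-1}-x_i|\le\eps$.
For a continuous map $f\colon X\to Y$, put
\[\pull_f(x,x')=\sup_{\eps>0}\ \inf\sum_{i=1}^m|f(x_{i-1})-f(x_i)|,\]
where the infimum is over $\eps$-chains from $x$ to $x'$.
Following \cite{petrunin}, we call $f$ an \emph{intrinsic isometry} if $\pull_f(x,x')=|x-x'|$ for all $x,x'$.
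Such a map is a path isometry \cite[Section 2]{petrunin}.
If $f$ is constant on a connected set, then $\pull_f$ vanishes on that set.

The next statement is close to \cite[Proposition 4.5]{ledonne} and \cite[Section 2]{PS}; we include a proof.

\begin{prop}\label{prop:light}
A light path isometry $f\colon X\to Y$ of a proper length space is an intrinsic isometry.
\end{prop}

\begin{proof}
Since $X$ is a length space, $f$ is short and $\pull_f(x,x')\le|x-x'|$.
Fix $x\ne x'$, and put $R=|x-x'|$ and $\ell=\pull_f(x,x')$.

For each $n$ choose a $\frac1n$-chain from $x$ to $x'$ whose sum is less than $\ell+\frac1n$.
Stop it at its first point at distance at least $R$ from $x$.
Denote the resulting points by $x^n_i$, and put
\[s^n_i=\sum_{j\le i}|f(x^n_{j-1})-f(x^n_j)|.\]
All pairs $(s^n_i,x^n_i)$ lie in one compact subset of $\RR\times X$.
Passing to a subsequence, we may assume that the sets $\{(s^n_i,x^n_i)\}_i$ converge to a compact set $\Gamma$ in the Hausdorff sense, and that their last elements converge to $(\ell',y)$.
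Here $\ell'\le\ell$ and $|x-y|=R$.
Since $s^n_i-s^n_{i-1}\le\frac1n$, the projection of $\Gamma$ to $\RR$ is $[0,\ell']$.

Suppose that $(s,p)$ and $(s,q)$ lie in $\Gamma$.
Consider the subchains between points that approximate these two pairs.
Their steps tend to $0$, and so do the diameters of their images under $f$.
Hence they subconverge to a compact connected set that contains $p$ and $q$ and on which $f$ is constant.
As $f$ is light, $p=q$.

Thus $\Gamma$ is the graph of a continuous path $\gamma\colon[0,\ell']\to X$ from $x$ to $y$.
By construction $f\circ\gamma$ is short, so
\[R\le\length\gamma=\length(f\circ\gamma)\le\ell.\qedhere\]
\end{proof}

\section{The proofs}\label{sec:proofs}

\begin{keylem}\label{key}
Let $X$ be a proper length space satisfying {\rm(F)}.
Every continuum $K\subset X$ contains a continuum $A$ with the following property:
for any $x,y\in A$ and $\eps>0$, there is a path $\gamma$ in $X$ from $x$ to $y$ with $\out_A\gamma<\eps$.
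\end{keylem}

The last step of the proof is an iteration like the one in \cite{banakh}.
Lowering the Hausdorff dimension by passing to level sets is a classical device; compare \cite{BBE}.

\begin{proof}
Let us say that a continuum $B$ \emph{splits} if, for some $\delta>0$, there is a nonconstant short function $u\colon B\to\RR$ that is constant on every continuum $B'\subset B$ with $\diam B'\le\delta$.

\parit{Step 1. There is a continuum $A\subset K$ such that no continuum $B\subset A$ splits.}

Let $S$ be the set given by (F).
Let $k\ge0$ be the least integer such that $\HH^k(A\cap S)=0$ for some continuum $A\subset K$, and fix such an $A$.
The integer exists since $S$ has finite Hausdorff dimension.
We have $k\ge1$ since $S$ meets every continuum.

Suppose that a continuum $B\subset A$ splits, with function $u$.
Then $u(B)$ is an interval of positive length.
By Eilenberg's inequality, there is $t\in u(B)$ with
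\[\HH^{k-1}(u^{-1}(t)\cap S)=0.\]
Take a point of $u^{-1}(t)$.
By boundary bumping, it lies in a continuum $B'\subset B$ of diameter at most $\delta$.
Since $u$ is constant on $B'$, we get $\HH^{k-1}(B'\cap S)=0$.
This contradicts the choice of $k$.

\parit{Step 2. Let $B\subset A$ be a continuum, $x,y\in B$ and $\delta,\eta>0$.
Then there are points
\[x=b_0,\ a_1,\ b_1,\ \dots,\ a_m,\ b_m,\ a_{m+1}=y\]
in $B$ and continua $B_1,\dots,B_m\subset B$ such that $a_i,b_i\in B_i$, $\diam B_i\le\delta$, and
\[\sum_{i=0}^m|b_i-a_{i+1}|<\eta.\]}

Fix $x$ and $\delta$.
For $y\in B$, let $u(y)$ be the infimum of this sum over all such sequences, with $m=0$ allowed.
Then $u(x)=0$.
By moving the last point of a sequence, we see that $u$ is short.
If $y$ and $y'$ lie in a continuum $B'\subset B$ with $\diam B'\le\delta$, then a sequence ending at $y$ can be continued through $B'$ to $y'$ without changing the sum.
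So $u$ is constant on $B'$.
Since $B$ does not split, $u\equiv0$.

\parit{Step 3. The path.}
We construct paths $\gamma_n\colon[0,1]\to X$ from $x$ to $y$ by induction.
At stage $n$, the interval $[0,1]$ is divided into finitely many closed intervals, each of them either \emph{settled} or \emph{pending}.
On each interval $\gamma_n$ is a geodesic, possibly constant, with both ends in $A$.
Each pending interval $I$ comes with a continuum $B_I\subset A$ that contains the images of its ends, and $\diam B_I\le2^{-n}$ if $n\ge1$.
At stage $0$ there is a single pending interval, and its continuum is $A$.

To pass to stage $n+1$, keep the settled intervals and the path on them.
For each pending interval $I$, apply Step 2 to $B_I$ and the images of the ends of $I$, with $\delta=2^{-n-1}$.
Divide $I$ into $2m+1$ intervals accordingly.
The intervals going from $b_i$ to $a_{i+1}$ become settled.
The interval going from $a_i$ to $b_i$ is pending, with continuum $B_i$.
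Choose the numbers $\eta$ so that the total length of $\gamma_{n+1}$ on all newly settled intervals is less than $2^{-n-1}\eps$.

On a pending interval $I$ of stage $n\ge1$, both $\gamma_n$ and $\gamma_{n+1}$ consist of geodesics with ends in $B_I$.
So they stay within $2^{-n}$ of $B_I$, and the uniform distance from $\gamma_n$ to $\gamma_{n+1}$ is at most $3\cdot2^{-n}$.
Hence $\gamma_n$ converges to a path $\gamma$ from $x$ to $y$.

If $s$ is not interior to a settled interval of any stage, then $\dist(\gamma_n(s),A)\le2^{-n}$ for all $n\ge1$, and so $\gamma(s)\in A$.
Therefore every excursion of $\gamma$ lies in a settled interval, and $\out_A\gamma<\eps$.
\end{proof}

\begin{proof}[Proof of the main theorem (\ref{main})]
If $X$ has finite Hausdorff dimension, then (F) holds with $S=X$.
So assume (F), and let $f\colon X\to Y$ be a path isometry.
Recall that $f$ is short.

Suppose that $f$ is constant on a continuum $K$.
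Take $A\subset K$ from the key lemma, distinct points $x,y\in A$, and a path $\gamma$ from $x$ to $y$ with $\out_A\gamma<|x-y|$.
By Lemma~\ref{lem:out}(a),
\[\length(f\circ\gamma)\le\out_A\gamma<|x-y|\le\length\gamma,\]
a contradiction.
Thus $f$ is light, and Proposition~\ref{prop:light} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A compact metric space has an intrinsic isometry to $\EE^d$ if and only if it is an inverse limit of Euclidean $d$-polyhedra, and then its covering dimension is at most $d$; see \cite[1.5 and 1.1]{petrunin}.
It remains to apply the main theorem.
\end{proof}

\parit{Remark.}
Let us check (F) for a proper length space $X$ homeomorphic to a surface.
Take a countable dense set that includes a dense subset of $\partial X$, and join each pair of its points by a geodesic.
The union $S$ of these geodesics has Hausdorff dimension $1$.

A continuum in $\partial X$ contains an arc, so it meets $S$.
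Any other continuum $K$ contains an interior point $p$.
Choose a neighborhood $D\cong\RR^2$ of $p$ with $K\not\subset D$.
A circle around $p$ in $D$ can be uniformly approximated by a closed broken geodesic in $S$.
This curve winds once around $p$, so it separates $p$ from $X\setminus D$ and has to meet $K$.

\section{About the dimension assumption}

Topologically, the continuum below is a version of Knaster's continuum made of arcs shaped like the letters V and $\Lambda$; see \cite[\S48]{kuratowski}.
What matters here is its metric.

\begin{proof}[Proof of Example~\ref{exa:3}]
Denote the coordinates by $(t,y,z)$.
For $k\ge1$, put $D_k=10^{-k}(\ZZ+\frac12)$, and let $D=\bigcup_k D_k$.
If $j<k$, then $D_j\subset10^{-k}\ZZ$, and hence
\[\dist(D_j,D_k)\ge\tfrac12\cdot10^{-k}.\]
For $t\notin D$, let $n_k(t)$ be the integer nearest to $10^kt$, and let $\sigma_k(t)\in\{0,1\}$ be its parity.
Put $w_k(z)=1-z$ for odd $k$, and $w_k(z)=z$ for even $k$.
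Define
\[g(t,z)=\sum_{k\ge1}10^{-k}w_k(z)\sigma_k(t).\]
Let $G$ be the graph $y=g(t,z)$ over $t\in[0,1]\setminus D$, $z\in[0,1]$, and let $\Lambda$ be its closure.

The fiber of $\Lambda$ over $t\notin D$ is a segment.
The fiber over $t\in D_k$ is the union of two segments, the graphs of the one-sided limits $g(t\pm0,\cdot)$.
These limits differ by $\pm10^{-k}w_k$, so the segments have a common end.
Thus all fibers are nonempty and connected.
Since $\Lambda$ is compact, it is a continuum.

Fix an odd $k$ and put $r=10^{-k}$.
Consider the function $u=r\cdot n_k(t)$ on $G\cap\{z<\frac34\}$.
Let $p=(t,y,z)$ and $p'=(t',y',z')$ be points of this set with $u(p)\ne u(p')$.
We claim that $|p-p'|\ge r/10$.
Otherwise there is exactly one point of $D_k$ between $t$ and $t'$, and no point of $D_j$ with $j<k$.
Since $w_k(z)>\frac14$, we would get
\[|y-y'|\ge|g(t,z)-g(t',z)|-\frac{|z-z'|}9\ge\frac r4-\frac r9-\frac r{90}>\frac r{10},\]
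which is absurd.
It follows that
\[|u(p)-u(p')|\le|t-t'|+r\le11\cdot|p-p'|.\]
Extend $u$ to an $11$-Lipschitz function on $\EE^3$.
On $\Lambda\cap\{z<\frac34\}$ it takes finitely many values and differs from $t$ by at most $r/2$.

Let $\gamma$ be a path in $\{z<\frac34\}$ with ends in $\Lambda$.
Lemma~\ref{lem:out}(b), applied in this half-space, gives
\[|t(\gamma(1))-t(\gamma(0))|\le11\cdot\out_\Lambda\gamma+r.\]
Letting $k\to\infty$, we get the required inequality for $\gamma$.
The inequality is trivial on an excursion, so the condition on the ends can be dropped.
Using even $k$, we get it in the same way for paths in $\{z>\frac14\}$.
Any path can be divided into finitely many paths of these two kinds.
\end{proof}

\begin{proof}[Proof of Example~\ref{exa:Q}]
Write the points of $Q$ as $(a_1x_1,a_2x_2,\dots)$ with $x_i\in[0,1]$.
The maps
\[\pi_i=(x_i,x_{2i},x_{2i+1})\colon Q\to[0,1]^3\]
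are Lipschitz.
Put $K=\bigcap_{i\ge1}\pi_i^{-1}(\Lambda)$.

Let $K_m\subset[0,1]^{2m+1}$ be defined by the first $m$ of these conditions, so $K_0=[0,1]$.
The projection $K_m\to K_{m-1}$ is onto, and its fibers are fibers of $\Lambda$.
By induction, each $K_m$ is compact and connected.
The set $K$ is the intersection of the nested cylinders over the $K_m$, and $x_1$ is nonconstant on it.
So $K$ is a continuum.

We claim that for every path $\gamma$ in $Q$,
\begin{equation}\label{eq:invisible}
\length\gamma=\out_K\gamma.
\end{equation}
We may assume that $\out_K\gamma<\infty$.
Let $\mu$ be the sum of the length measures of $\gamma$ on its excursions.
It is a finite measure without atoms, and it vanishes on $\gamma^{-1}(K)$.
Each excursion of $\pi_i\circ\gamma$ from $\Lambda$ lies in an excursion of $\gamma$ from $K$.
So Example~\ref{exa:3} gives constants $L_i$ such that
\[|x_i(\gamma(s'))-x_i(\gamma(s))|\le L_i\cdot\mu([s,s'])\quad\text{for all }s<s'.\]
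Hence $x_i\circ\gamma$ has bounded variation, and its Stieltjes measure is absolutely continuous with respect to $\mu$.
Therefore the increment of $x_i\circ\gamma$ is the sum of its increments on the excursions.
This holds for all $i$, so it holds for $\gamma$ itself, the series being absolutely convergent in $\ell^2$.
Thus $|\gamma(1)-\gamma(0)|\le\out_K\gamma$.
Applying this to subpaths, we get \eqref{eq:invisible}.

Let $Y=Q/K$, with the distance
\[\min\{\,|x-y|,\ \dist(x,K)+\dist(y,K)\,\}.\]
This is a compact length space.
The quotient map $f\colon Q\to Y$ is short, and it locally preserves distances outside $K$.
By \eqref{eq:invisible},
\[\length\gamma\ge\length(f\circ\gamma)\ge\out_K\gamma=\length\gamma,\]
so $f$ is a path isometry.
It is not intrinsic, because $\pull_f$ vanishes on $K$.

Finally, if all $a_i\le1$ and $\sum_{i>m}a_i^2\le r^2/4$, then $Q$ is covered by $\lceil\sqrt m/r\rceil^m$ balls of radius $r$.
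If the $a_i$ decrease fast enough, then for all small $r$ we can take $m\le\min\{\omega(r)/3,\,1/r\}$.
This gives at most $r^{-\omega(r)}$ balls.
\end{proof}

\section{About Finsler metrics}\label{sec:finsler}

The metric in Theorem~\ref{thm:finsler} is defined by a sequence of almost linear functions $g_i$, each of which measures distances exactly in a cone of directions.
The axes of all these cones lie in one plane.
This forces an approximating map to reproduce the derivatives of all the $g_i$ on large parts of parallel planes.
We arrange these planes so that each is a limit of planes on which a new independent derivative appears.
A polyhedron cannot lose tangent directions in a small neighborhood of a point, so the directions accumulate.
The use of differentiation to turn a nonlinear obstruction into a linear one goes back to Lindenstrauss \cite{lindenstrauss}.

Denote by $\ell_\infty^N$ the space $\RR^N$ with the maximum norm.

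\begin{lem}\label{lem:smooth}
Let $P$ be a Finsler polyhedron, $h\colon P\to\ell_\infty^N$ a short map, and $\eta>0$.
There are a short map $\tilde h\colon P\to\ell_\infty^N$ with $\|\tilde h-h\|_\infty\le\eta$ and linear subspaces $V_p\subset\RR^N$, $p\in P$, with $\dim V_p\le\dim P$, such that:

{\rm(i)} for every open $U\subset\RR^N$, the set $\{\,p: V_p\cap U\ne\varnothing\,\}$ is open;

{\rm(ii)} if $\varphi$ is a Lipschitz map from an open subset of $\RR^2$ to $P$, then at almost every point $q$ the differential of $\tilde h\circ\varphi$ takes values in $V_{\varphi(q)}$.
\end{lem}

\begin{proof}
Realize $P$ in $\RR^m$ by barycentric coordinates.
The group $\RR^m$ acts on $P$ by
\[\Phi_s(p_1,\dots,p_m)=\frac{(e^{s_1}p_1,\dots,e^{s_m}p_m)}{e^{s_1}p_1+\dots+e^{s_m}p_m}.\]
The orbits are the open simplices, and the orbit maps are submersions onto them.
On each closed simplex, $\Phi_s$ tends to the identity in $C^1$ as $s\to0$.
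So, given $\tau>0$, for all small $s$ the map $\Phi_s$ is $(1+\tau)$-Lipschitz and moves points by at most $\tau$.
Let $\chi$ be a smooth probability density supported on such $s$, and put
\[\tilde h(p)=\frac1{1+\tau}\int h(\Phi_sp)\,\chi(s)\,ds.\]
This map is short, and it is $\eta$-close to $h$ if $\tau$ is small.

The expression
\[\tilde h(\Phi_tp)=\frac1{1+\tau}\int h(\Phi_sp)\,\chi(s-t)\,ds\]
is smooth in $t$.
Its differential at $t=0$ is a linear map $L_p\colon\RR^m\to\RR^N$ that depends continuously on $p\in P$.
Let $V_p$ be the image of $L_p$; then (i) holds.
Moreover, $\tilde h$ is smooth on the open simplex $\sigma$ containing $p$, and $V_p$ is the image of the differential of $\tilde h|_\sigma$ at $p$.
Hence $\dim V_p\le\dim P$.

To prove (ii), note that $\varphi$ is Lipschitz as a map to $\RR^m$.
Given an open simplex $\sigma$, extend $\tilde h|_\sigma$ to a smooth map $h_\sigma$ near $\sigma$ by composing with the orthogonal projection to the affine hull of $\sigma$.
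The locally Lipschitz maps $\tilde h\circ\varphi$ and $h_\sigma\circ\varphi$ agree on $\varphi^{-1}(\sigma)$.
So their differentials exist and agree almost everywhere on this set, and (ii) follows from the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finsler}]
Let $n=\dim M$, and fix a small $\delta>0$.
After rescaling $M$, we can identify an open subset of $M$ with the open unit ball $B\subset\EE^n$ so that
\[(1-\delta)|x-y|\le|x-y|_M\le|x-y|\quad\text{on }B.\]
Below, balls and distances without an index are Euclidean, and $\partial_1=\partial/\partial x_1$.

\parit{Planes.}
A \emph{height of order $l$} is a sum of exactly $l$ distinct terms of the sequence $4^{-1},4^{-2},\dots$; the only height of order $0$ is $0$.
Let $Z_l$ be the set of heights of order at most $l$.
A height of order $l$ is isolated in $Z_l$, and it is a limit of heights of order $l+1$.
A \emph{plane of order $l$} is a plane
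\[\Pi_z=\{(x_1,x_2,z,0,\dots,0)\},\]
where $z$ is a height of order $l$.

For $l\ge1$ and $z\in Z_l$, put $r_l(z)=\dist(z,Z_l\setminus\{z\})$.
On the set $\{x_3\in Z_l\}$ define
\[\psi_l(x)=\begin{cases}\dist(x_1,\,r_l(x_3)\ZZ)&\text{if }r_l(x_3)>0,\\0&\text{if }r_l(x_3)=0.\end{cases}\]
This function is short on each hyperplane $\{x_3=z\}$, and $0\le\psi_l\le r_l(z)$ there.
Since $|z-z'|\ge\max\{r_l(z),r_l(z')\}$ for distinct $z,z'\in Z_l$, it is short on its whole domain.
Extend it to a short function on $\EE^n$.
Almost everywhere on a plane of order $l$ we have
\begin{equation}\label{eq:psi}
|\partial_1\psi_l|=1\ \ \text{if }l\ge1,\qquad\text{and}\qquad\partial_1\psi_i=0\ \ \text{for }i>l.
\end{equation}

\parit{The metric.}
For $i\ge1$ put
\[e_i=(\cos2^{-i},\sin2^{-i},0,\dots,0),\qquad c_i=1-\sup_{j\ne i}|\langle e_i,e_j\rangle|>0,\]
and $\delta_i=\min\{\delta,c_i/4\}$.
Let $C_i$ be the cone of vectors $v$ with $\bigl|v-|v|e_i\bigr|\le\delta_i|v|$.
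Define
\[g_i(x)=\langle e_i,x\rangle+\delta_i\psi_i(x)\quad\text{on }B,\]
and extend $g_i$ to a $\frac{1+\delta}{1-\delta}$-Lipschitz function on $M$.
Let $\rho$ be the length metric induced by
\[\rho_0(x,y)=\max\Bigl\{(1-2\delta)|x-y|_M,\ \sup_i|g_i(x)-g_i(y)|\Bigr\}.\]
For small $\delta$, the metric $\rho$ satisfies the required bi-Lipschitz bounds.
All $g_i$ are short with respect to $\rho$.
Moreover,
\begin{equation}\label{eq:cone}
\rho(x,y)=g_i(y)-g_i(x)\quad\text{if }x,y\in B\text{ and }y-x\in C_i.
\end{equation}
Indeed, for such $x,y$ we have $g_i(y)-g_i(x)\ge(1-2\delta_i)|x-y|$.
If $j\ne i$, then $|\langle e_i,e_j\rangle|\le1-4\max\{\delta_i,\delta_j\}$, so
\[|g_j(y)-g_j(x)|\le(|\langle e_i,e_j\rangle|+\delta_i+\delta_j)|x-y|\le(1-2\delta_i)|x-y|.\]
Hence $\rho_0(x,y)=g_i(y)-g_i(x)$.
The same holds for every subsegment of $[x,y]$, and \eqref{eq:cone} follows.

\parit{Constants.}
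Fix $N\ge1$, and put $g=(g_1,\dots,g_N)$ and $v_0=(\cos2^{-i})_{i=1}^N$.
Let $W_0=\{v_0\}$.
For $1\le l\le N$, let $W_l$ be the set of vectors $v_0+(\delta_i\xi_i)_{i=1}^N$ with
\[|\xi_i|\le1\ \text{ for }i<l,\qquad|\xi_l|=1,\qquad\xi_i=0\ \text{ for }i>l.\]
By \eqref{eq:psi}, $\partial_1g\in W_l$ at almost every point of $B$ on a plane of order $l\le N$.

For any choice of $v_l\in W_l$, the vectors $v_1-v_0,\dots,v_N-v_0$ form a triangular basis of $\RR^N$.
Since the sets $W_l$ are compact, there is $\kappa>0$ with the following property.
If $U_l$ denotes the open $\kappa$-neighborhood of $W_l$ in $\ell_\infty^N$, then
\begin{equation}\label{eq:span}
\text{a linear subspace that meets all of $U_0,\dots,U_N$ equals $\RR^N$.}
\end{equation}
Choose $H\ge1$ so that $He_i+w\in C_i$ whenever $i\le N$ and $|w|\le1$.
Put $b=4HN$.
Choose $\theta>0$ with $b^{N+1}\theta<\kappa$, and put $\eta=\theta/4$.
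These constants do not depend on any polyhedron.

\parit{Monotone functions.}
Suppose that $\varphi\colon M\to P$ satisfies $(*)$.
The formula
\[h_i(p)=\min_{x\in M}\{\,g_i(x)+|\varphi(x)-p|_P\,\}\]
defines a short map $h\colon P\to\ell_\infty^N$ with $g_i-\eta\le h_i\circ\varphi\le g_i$.
Take $\tilde h$ and $V_p$ from Lemma~\ref{lem:smooth}, and put
\[F=\tilde h\circ\varphi,\qquad u=g-F.\]
Then $\|u\|_\infty\le2\eta$.
Since $F$ is short with respect to $\rho$, equality \eqref{eq:cone} gives
\begin{equation}\label{eq:monotone}
u_i(x)\le u_i(y)\quad\text{if }x,y\in B\text{ and }y-x\in C_i.
\end{equation}

Call $u$ \emph{$\tau$-flat on a ball} $B(p,r)\subset B$ if the oscillation of each $u_i$ on this ball is at most $\tau r$.
Thus $u$ is $\theta$-flat on $B$.
Call $u$ \emph{$\tau$-flat at a point} $q$ if it is $\tau$-flat on all sufficiently small balls centered at $q$.
In that case $\|\partial_1u(q)\|_\infty\le\tau$, provided the derivative exists.

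\parit{Claim. If $u$ is $\tau$-flat on $B(p,r)$, where $\tau>0$, and $\dist(p,\Pi_z)\le r/2$, then $u$ is $b\tau$-flat at all points of a set of positive area in $\Pi_z\cap B(p,r)$.}

\medskip
The intersection $\Pi_z\cap B(p,r)$ is a disk of radius $R\ge r/2$, and the vectors $e_i$ are parallel to it.
The function $u_i$ is Lipschitz, and $\partial_{e_i}u_i\ge0$ by \eqref{eq:monotone}.
Integrating along the chords parallel to $e_i$, we see that the mean of $\partial_{e_i}u_i$ over the disk is at most
\[\frac{2R\cdot\tau r}{\pi R^2}<2\tau.\]
So the mean of $\sum_{i\le N}\partial_{e_i}u_i$ is less than $2N\tau$.
Hence, for $q$ in a set of positive area, all derivatives $\partial_{e_i}u_i(q)$ exist and are less than $2N\tau$.
For such $q$, small $s$ and $x\in B(q,s)$, inequality \eqref{eq:monotone} and the choice of $H$ give
\[u_i(q-Hse_i)\le u_i(x)\le u_i(q+Hse_i).\]
For small $s$, the two outer terms differ by at most $2Hs\cdot2N\tau=b\tau s$.
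The claim follows.

\parit{Accumulating directions.}
For $l=0,\dots,N$ we find a point $q_l\in B$ on a plane of order $l$ such that
\begin{itemize}
\item[(a)] $u$ is $b^{l+1}\theta$-flat at $q_l$;
\item[(b)] $V_{\varphi(q_l)}$ meets each of $U_0,\dots,U_l$.
\end{itemize}
For $l=0$, apply the claim to the ball $B$ and the plane $\Pi_0$.
For $l\ge1$, choose $r>0$ so small that $u$ is $b^l\theta$-flat on $B(q_{l-1},r)$ and that $V_{\varphi(x)}$ meets $U_0,\dots,U_{l-1}$ for all $x$ in this ball.
This is possible by the previous step and Lemma~\ref{lem:smooth}(i).
Some plane of order $l$ passes within $r/2$ of $q_{l-1}$; apply the claim to this ball and this plane.

In both cases we get a set of positive area, on a plane of order $l$, at whose points $u$ is $b^{l+1}\theta$-flat.
By \eqref{eq:psi} and Lemma~\ref{lem:smooth}(ii), it contains a point $q_l$ at which
\[\partial_1g(q_l)\in W_l\qquad\text{and}\qquad\partial_1F(q_l)\in V_{\varphi(q_l)}.\]
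These two vectors differ by at most $b^{l+1}\theta<\kappa$.
So $V_{\varphi(q_l)}$ meets $U_l$ as well, which completes the induction.

By \eqref{eq:span}, $V_{\varphi(q_N)}=\RR^N$.
Hence $\dim P\ge N$.
\end{proof}

\section{Comments and open questions}

The main theorem fails without properness.
Collapse the boundary of a closed Euclidean disk to a point, and restrict the quotient map to the open disk.
The result is a path isometry.
It is not intrinsic, since an $\eps$-chain can travel near the boundary almost for free.

The proof applies to any Lipschitz map $f$ of a compact length space $X$ satisfying (F).
Consider the pseudometric $\langle x-y\rangle_f=\inf\length(f\circ\gamma)$, the infimum being over paths from $x$ to $y$; see \cite{PS}.
If it separates points, then $f$ is light by the key lemma and Lemma~\ref{lem:out}(a).
The proof of Proposition~\ref{prop:light}, with the chains left unstopped, then gives $\langle x-y\rangle_f=\pull_f(x,y)$.
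For the quotient map $[0,1]^3\to[0,1]^3/\Lambda$, these two pseudometrics are different.

The main theorem covers all proper length metrics on surfaces, and all Finsler and sub-Riemannian metrics on compact manifolds.
The following case remains.

\begin{que}
Does the main theorem hold for an arbitrary length metric on the closed $3$-ball?
\end{que}

The construction in Section~\ref{sec:finsler} needs planes that accumulate on other planes, so it says nothing about metrics on surfaces.
In higher dimensions it shows that being an inverse limit of Finsler polyhedra of bounded dimension is not a bi-Lipschitz invariant.

\begin{que}
Is there an intrinsic description of the compact length spaces that are inverse limits of Finsler polyhedra of dimension at most $d$?
\end{que}

\end{document}
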